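\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\bRic}{\mathbf{Ric}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
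\numberwithin{equation}{section}

\begin{document}

\title[Rotating SMMS and Black Ring Horizons]{Rotating smooth metric measure spaces and extremal black ring horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-Einstein, smooth metric measure space, near-horizon geometry, black ring, bifurcation}
\subjclass[2020]{Primary 53C25; Secondary 83C57, 58J55}

\begin{abstract}
Cross-sections of extremal horizons in vacuum spacetimes satisfy the quasi-Einstein equation with dimensional parameter $m=2$ and a vector field which need not be a gradient.  Two questions about them in five spacetime dimensions are whether the ring topology $S^2\times S^1$ occurs when the cosmological constant is negative, and whether a rotating horizon can have only one Killing field, even on its universal cover.  In this article, we answer both questions affirmatively.  More generally, for every real $m>0$ and every $n\geq3$ we construct a one-parameter family of quasi-Einstein structures on $S^2\times T^{n-2}$ with negative quasi-Einstein constant and exactly one Killing field.  The proof extends Case's conformal and variational treatment of smooth metric measure spaces to spaces with rotation.
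\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Much of what is known about the shape of a black hole of zero temperature comes from a single equation in Riemannian geometry.  Its unknowns are a metric $g$ and a vector field $X$ on a closed manifold $M^n$, and it reads
\begin{equation}
\label{eqn:qe}
\Ric_X^m := \Ric + \frac12L_Xg - \frac1mX^\flat\otimes X^\flat = \lambda g .
\end{equation}
Solutions are called $m$-quasi-Einstein.  When $X$ is a gradient and $m\geq2$ is an integer, they are the bases of Einstein warped products.  When $m=2$ and $X$ is arbitrary, they are the cross-sections of extremal Killing horizons in $(n+2)$-dimensional spacetimes with Einstein constant $\lambda$; see the survey~\cite{KL2013}.

In four spacetime dimensions these horizons have been classified, and the only rotating ones on $S^2$ come from the Kerr--(anti-)de~Sitter family~\cite{DL}.  Five dimensions are richer because of black rings, whose horizons have topology $S^2\times S^1$.  Extremal ring horizons exist when $\lambda=0$, where they are locally the product of the Kerr horizon and a line~\cite{KL2009}, and Khuri and Woolgar~\cite{KW} proved that they do not exist when $\lambda>0$.  The case $\lambda<0$ has resisted both construction and obstruction.  Kunduri and Lucietti~\cite{KL2009} assumed two commuting Killing fields, reduced the problem to an ordinary differential equation of sixth order, and wrote down an approximate solution meant to model a small ring.  Away from extremality, black rings in anti-de~Sitter space have been studied by matched expansions~\cite{CER} and numerically~\cite{FT}.  As far as we know, no solution of~\eqref{eqn:qe} on $S^2\times S^1$ with $m>0$ and $\lambda<0$ has been shown to exist.

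A second problem concerns the symmetry assumption itself.  Dunajski and Lucietti~\cite{DL} proved that if $m=2$ and $X$ is not a gradient, then $g$ has a Killing field.  Reall~\cite{Reall} conjectured that in higher dimensions there are stationary black holes with only one rotational symmetry, and horizons of this kind can be built in sufficiently high dimension from K\"ahler--Einstein manifolds without Killing fields~\cite{KL2011}.  When $n=3$, however, every example known to us has at least two independent Killing fields on its universal cover.  Whether there are others is a basic question in the classification program described in~\cite{KL2013}.

We settle both existence questions with one family of examples.  Our main result, Theorem~\ref{thm:main}, says that \emph{for every $m\in(0,\infty)$ and every $n\geq3$ there is a one-parameter family of smooth solutions of~\eqref{eqn:qe} on $S^2\times T^{n-2}$ with $\lambda<0$ and $dX^\flat\neq0$, each of whose universal covers has a one-dimensional space of Killing fields.}  The case $m=2$, $n=3$ gives extremal ring horizons for every negative cosmological constant, and shows that the theorem of Dunajski and Lucietti cannot be improved in five dimensions.  These are results about horizons and their near-horizon spacetimes; we do not construct an asymptotically anti-de~Sitter exterior.

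Our method comes from the work of Case~\cite{Case} on the gradient case of~\eqref{eqn:qe}.  He treats a smooth metric measure space as an object of conformal geometry in the real dimension $m+n$, and realizes quasi-Einstein metrics as critical points of an energy which depends on a second constant $\mu$.  This carries over to spaces with rotation, because the term contributed by the Killing field is conformally invariant in his sense.  Two observations then drive the proof.  First, rescaling the measure of the Kerr horizon and compensating by a conformal change increases the energy, so the horizon has a negative mode.  Its product with a circle of the right length is therefore degenerate.  Second, although the splitting theorem forbids bifurcation from this product with $\lambda=0$, there are exactly two obstructions, and they are removed by letting $\lambda$ and $\mu$ vary.

The passage from a negative mode to a degenerate product is the mechanism of the Gregory--Laflamme instability~\cite{GL,GPY}, and our solutions are analogues of the nonuniform black strings found perturbatively by Gubser~\cite{Gubser} and numerically by Wiseman~\cite{Wiseman}.  The difference is that here the nonuniformity is what produces the cosmological constant.

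We proceed in four steps.

In Section~\ref{sec:background}, we recall three approaches to~\eqref{eqn:qe} and fix our notation.

In Section~\ref{sec:rotating}, we define rotating smooth metric measure spaces and their curvature, and we compute the variations of the curvature and of the energy.

In Section~\ref{sec:models}, we study the analogue of the Kerr horizon for each $m>0$.  We prove that it is infinitesimally rigid and has a simple negative mode.

In Section~\ref{sec:rings}, we state and prove the main theorem and apply it to extremal horizons.

\section{Background}
\label{sec:background}

The first two subsections explain why the examples must look as they do.  Only the last one is used in the proof of Theorem~\ref{thm:main}.

\subsection{The Point of View of General Relativity}
\label{sec:gr}

Let $(M^n,g,X)$ solve~\eqref{eqn:qe} with $m=2$, and let $\delta$ denote the divergence.  The associated \emph{near-horizon geometry} is the Lorentzian metric
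\begin{equation}
\label{eqn:nhg}
\overline g = 2\,d\tau\left(dr + rX^\flat + \tfrac12r^2F\,d\tau\right) + g, \qquad F=\tfrac12\lv X\rv^2-\tfrac12\delta X+\lambda,
\end{equation}
on $\bR^2\times M$.  It satisfies $\Ric_{\overline g}=\lambda\overline g$, and $\{r=0\}$ is an extremal Killing horizon~\cite{KL2013}.  The Killing field of Dunajski and Lucietti~\cite{DL} has the form $K=\Gamma X+\nabla\Gamma$ for a positive function $\Gamma$.  This suggests taking $g$ and the measure $\Gamma\dvol_g$ as the unknowns and holding $K$ fixed.

\subsection{The Point of View of Khuri, Woolgar and Wylie}
\label{sec:kww}

For $0<m<\infty$, the theorems of Myers and of Cheeger--Gromoll hold for $\Ric_X^m$ with no assumption on $X$; see~\cite{KW,KWW}.  Thus a solution of~\eqref{eqn:qe} on $S^2\times S^1$ has $\lambda\leq0$, and if $\lambda=0$ its universal cover splits off a line.  These theorems say nothing when $\lambda<0$.  In that case the solutions with $dX^\flat=0$ are classified in~\cite{BGKW,Wylie} and the locally homogeneous three-dimensional solutions in~\cite{Lim}, and $S^2\times S^1$ occurs in neither list.

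\subsection{The Point of View of Case}
\label{sec:case}

From now on $m\in(0,\infty)$ is fixed.  A \emph{smooth metric measure space (SMMS)} is a triple $(M^n,g,v^m\dvol_g)$ with $v$ smooth and positive.  We write $v^m=e^{-\phi}$ and $\ell=\log v$.  The weighted divergence and the weighted Laplacian on tensors are $\delta_\phi=\delta+m\,\imath_{\nabla\ell}$ and $\Delta_\phi=\tr\nabla^2+m\nabla_{\nabla\ell}$.  The Bakry-\'Emery Ricci tensor and the weighted scalar curvature are
\[ \Ric_\phi^m = \Ric - m\nabla^2\ell - m\,d\ell\otimes d\ell, \qquad R_\phi^m = \tr\Ric_\phi^m - m\Delta_\phi\ell . \]
We need three formulas from~\cite[Section~4]{Case}.  The first is the Bianchi identity
\begin{equation}
\label{eqn:case_bianchi}
\delta_\phi\Ric_\phi^m = \tfrac12dR_\phi^m - m(\Delta_\phi\ell)\,d\ell .
\end{equation}
The second says that under the conformal change $(\hat g,\hat v)=(u^{-2}g,u^{-1}v)$,
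\begin{equation}
\label{eqn:case_conformal}
\hat R_\phi^m = u^2R_\phi^m + 2(m+n-1)u\Delta_\phi u - (m+n)(m+n-1)\lv\nabla u\rv^2 .
\end{equation}
The third says that along a curve of SMMS with $\dot g=h$,
\begin{equation}
\label{eqn:case_variation}
\dot R_\phi^m = -\lp\Ric_\phi^m,h\rp + \delta_\phi^2h - \Delta_\phi\tr h + 2\Delta_\phi\dot\phi - \tfrac2m\lp\nabla\phi,\nabla\dot\phi\rp .
\end{equation}
Case's energy is the integral of $R_\phi^m+m\mu v^{-2}$ against $v^m\dvol_g$.  The \emph{characteristic constant} $\mu$ plays the role of the Einstein constant of an $m$-dimensional fiber.

\section{Rotating Smooth Metric Measure Spaces}
\label{sec:rotating}

Section~\ref{sec:gr} leads to the following definition.

\begin{defn}
A \emph{rotating SMMS} is a SMMS $(M^n,g,v^m\dvol_g)$ together with a constant $\mu\in\bR$ and a Killing field $K$ such that $Kv=0$.  Its \emph{rotation tensor} is
\[ \kappa = \frac1m v^{-4}K^\flat\otimes K^\flat . \]
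\end{defn}

All tensors on a rotating SMMS are assumed to be invariant under the flow of $K$.  We identify vector fields with one-forms by means of $g$.  Unless a measure is displayed, integrals are taken with respect to $v^m\dvol_g$.

\subsection{The Curvature of a Rotating SMMS}
\label{sec:curvature}

It is convenient to treat the metric and the measure together.

\begin{defn}
A \emph{pair} $\bh=(h,\psi)$ consists of a symmetric two-tensor $h$ and a function $\psi$.  We put $\bg=(g,1)$ and
\begin{align*}
\lp\bh,\bh'\rp & = \lp h,h'\rp + m\psi\psi', & \tr\bh & = \tr h+m\psi, \\
\Div\bh & = \delta_\phi h - m\psi\,d\ell, & \mB\bh & = \Div\bh - \tfrac12d\tr\bh .
\end{align*}
For a vector field $Y$ we put $\mL Y=(L_Yg,\,2Y\ell)$.  A pair is \emph{transverse traceless} if $\tr\bh=0$ and $\Div\bh=0$.
\end{defn}

On a closed manifold we write $(\bh,\bh')_{L^2}=\int\lp\bh,\bh'\rp$, so that $(\bh,\mL Y)_{L^2}=-2\int\lp\Div\bh,Y\rp$.  Note also that $\mB\bg=0$.

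\begin{defn}
The \emph{Ricci pair} of a rotating SMMS is
\[ \bRic = \left(\Ric_\phi^m-\kappa,\ \rho\right), \qquad \rho = \mu v^{-2} - \Delta_\phi\ell + \frac2m\tr\kappa , \]
and its \emph{scalar curvature} is $S=\tr\bRic=R_\phi^m+m\mu v^{-2}+\tr\kappa$.
\end{defn}

The next proposition explains these choices.

\begin{prop}
\label{prop:basic}
The following hold on any rotating SMMS.
\begin{enumerate}
\item If $X=v^{-2}K-m\nabla\ell$, then $\Ric_X^m=\Ric_\phi^m-\kappa$.  In particular, $\bRic=\lambda\bg$ implies~\eqref{eqn:qe}.
\item Under the conformal change $(\hat g,\hat v)=(u^{-2}g,u^{-1}v)$ with $K$ and $\mu$ fixed, $\hat\kappa=\kappa$, and $S$ transforms by the rule~\eqref{eqn:case_conformal}.
\item $\mB\bRic=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $T=v^{-2}(d\ell\otimes K^\flat+K^\flat\otimes d\ell)$.  Since $K$ is Killing,
\[ \tfrac12L_Xg = -T-m\nabla^2\ell, \qquad \tfrac1mX^\flat\otimes X^\flat = \kappa - T + m\,d\ell\otimes d\ell , \]
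which gives (1).  A conformal change multiplies $K^\flat$ by $u^{-2}$ and $v^{-4}$ by $u^4$.  Hence it fixes $\kappa$ and multiplies $m\mu v^{-2}+\tr\kappa$ by $u^2$, which gives (2).  Finally, $\delta K=Kv=0$ and $\nabla_KK=-\frac12\nabla\lv K\rv^2$ imply that
\[ \delta_\phi\kappa=-\tfrac12d\tr\kappa-2(\tr\kappa)\,d\ell . \]
Together with~\eqref{eqn:case_bianchi}, this gives $\Div\bRic=\frac12dS$, which is (3).
\end{proof}

\subsection{Variational Properties}
\label{sec:variational}

We vary a rotating SMMS keeping $K$ and $\mu$ fixed.  The \emph{velocity} of such a variation is the pair $\bh=(h,\psi)$ with $h=\dot g$ and $\psi=2\dot\ell$.  We denote by $A\bh$ the resulting derivative of $\bRic$.

\begin{defn}
The \emph{energy} and the \emph{weighted volume} of a closed rotating SMMS are
\[ \mW_\mu = \int_M S\,v^m\dvol_g, \qquad \mV = \int_M v^m\dvol_g . \]
\end{defn}

When $K=0$ this is Case's energy.  When $m=2$ it is the Einstein--Hilbert action reduced on near-horizon geometries, as in the entropy function formalism~\cite{AGJST}.

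\begin{prop}
\label{prop:first_variation}
Along a variation with velocity $\bh$,
\begin{equation}
\label{eqn:Sdot}
\dot S = -\lp\bRic,\bh\rp + \delta_\phi\Div\bh - \Delta_\phi\tr\bh .
\end{equation}
If $M$ is closed, then
\begin{equation}
\label{eqn:Wdot}
d\mW_\mu(\bh) = -\left(\bRic-\tfrac12S\bg,\ \bh\right)_{L^2}, \qquad d\mV(\bh)=\tfrac12(\bg,\bh)_{L^2} .
\end{equation}
In particular, $\bRic=\lambda\bg$ implies that $d\mW_\mu=(m+n-2)\lambda\,d\mV$.
\end{prop}

\begin{proof}
Setting $\dot\phi=-\frac m2\psi$ in~\eqref{eqn:case_variation} gives
\[ \dot R_\phi^m = -\lp\Ric_\phi^m,h\rp + m\psi\Delta_\phi\ell + \delta_\phi\Div\bh - \Delta_\phi\tr\bh . \]
The derivatives of $v^{-2}$ and $\tr\kappa$ are $-\psi v^{-2}$ and $\lp\kappa,h\rp-2\psi\tr\kappa$.  This proves~\eqref{eqn:Sdot}.  The rest follows because the measure has logarithmic derivative $\frac12\tr\bh$.
\end{proof}

We next compute the analogue of the Lichnerowicz Laplacian.  We write $\{T,h\}=T\circ h+h\circ T$, and $\mathring R$ denotes the action of the curvature tensor on symmetric two-tensors, normalized by $\mathring Rg=\Ric$.

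\begin{prop}
\label{prop:linearization}
Suppose that $\bRic=0$.  Set
\[ U = m\,d\ell\otimes d\ell-\kappa, \quad V = 2\nabla^2\ell+\tfrac4m\kappa, \quad q = 2m\lv\nabla\ell\rv^2-2\mu v^{-2}-\tfrac8m\tr\kappa , \]
and define formally self-adjoint operators on pairs and on one-forms by
\begin{align*}
P\bh & = \left(-\Delta_\phi h - 2\mathring Rh + \{U,h\} + m\psi V,\ \ -\Delta_\phi\psi + \lp V,h\rp + q\psi\right), \\
DY & = -\Delta_\phi Y + U(Y) .
\end{align*}
Then
\begin{equation}
\label{eqn:A}
2A = P+\mL\mB, \qquad A\mL=0, \qquad A\bg=0, \qquad \mB A=0,
\end{equation}
and
\begin{equation}
\label{eqn:commute}
\mB\mL=-D, \qquad \mB P = D\mB, \qquad \tr P = -\Delta_\phi\tr .
\end{equation}
\end{prop}

\begin{proof}
Write $\mB\bh=Y_1+Y_2$, where
\[ Y_1=\delta h-\tfrac12d\tr h, \qquad Y_2=m\,h(\nabla\ell)-m\psi\,d\ell-\tfrac m2d\psi . \]
The derivative of $2\Ric$ is $-\Delta h-2\mathring Rh+\{\Ric,h\}+L_{Y_1}g$; see~\cite[1.174]{Besse}.  The derivative of $-2m(\nabla^2\ell+d\ell\otimes d\ell)$ is
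\begin{multline*}
-m\nabla_a\nabla_b\psi + m\left(\nabla_ah_{bc}+\nabla_bh_{ac}-\nabla_ch_{ab}\right)\nabla^c\ell - m\left(\nabla_a\psi\nabla_b\ell+\nabla_a\ell\nabla_b\psi\right) \\
= \left(L_{Y_2}g - m\nabla_{\nabla\ell}h - m\{\nabla^2\ell,h\} + 2m\psi\nabla^2\ell\right)_{ab},
\end{multline*}
and that of $-2\kappa$ is $-2\{\kappa,h\}+4\psi\kappa$.  By hypothesis $\Ric-m\nabla^2\ell-2\kappa=U$, so the sum of these three derivatives is the first component of $P\bh+\mL\mB\bh$.  For the second component, we have
\begin{equation}
\label{eqn:rhodot}
\begin{split}
\dot\rho & = -\left(\mu v^{-2}+\tfrac4m\tr\kappa\right)\psi + \tfrac2m\lp\kappa,h\rp \\
& \quad - \tfrac12\Delta_\phi\psi + \delta_\phi\big(h(\nabla\ell)\big) - \tfrac12\lp d\tr\bh,d\ell\rp .
\end{split}
\end{equation}
The last two terms add up to $\lp\mB\bh,d\ell\rp+m\psi\lv\nabla\ell\rv^2+\lp h,\nabla^2\ell\rp$.  Hence $2A=P+\mL\mB$.

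The condition $\bRic=0$ is preserved by diffeomorphisms which preserve $K$ and by the scaling $(g,v^2)\mapsto(cg,cv^2)$, so $A\mL=0$ and $A\bg=0$.  Differentiating $\mB\bRic=0$ gives $\mB A=0$.

Commuting derivatives gives
\[ \mB\mL Y=\Delta_\phi Y+\left(\Ric-m\nabla^2\ell-2m\,d\ell\otimes d\ell\right)(Y)=-DY , \]
and so $\mB P=-\mB\mL\mB=D\mB$.  Lastly, $\tr A\bh=\dot S$ and $\tr\mL Y=2\delta_\phi Y$, so~\eqref{eqn:Sdot} gives $\tr P\bh=-\Delta_\phi\tr\bh$.
\end{proof}

\section{The Model Spaces: Kerr Spheres}
\label{sec:models}

Our starting point is a solution of $\bRic=0$ on $S^2$.  When $m=2$ it is the horizon of the extremal Kerr metric, and for other $m$ it is due to Colling, Dunajski, Kunduri and Lucietti~\cite{CDKL}.  We include the verification, since the same formulas give infinitesimal rigidity.

\subsection{Definition and Curvature}

Let $Q$ be the solution of
\[ Q''(x)=-m(1+x^2)^{\frac{m-2}{2}}, \qquad Q(0)=1, \qquad Q'(0)=0 . \]
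It is even and strictly concave, so it has exactly two zeros $\pm a$, and they are simple.  Differentiating both sides shows that
\begin{equation}
\label{eqn:Q}
Q-xQ'=(1+x^2)^{m/2} .
\end{equation}

\begin{defn}
The \emph{Kerr sphere} $\Sigma$ is the rotating SMMS given for $x\in[-a,a]$ by
\begin{equation}
\label{eqn:ansatz}
g_\Sigma=\frac{dx^2}{B(x)}+B(x)\,d\theta^2, \qquad K=m\,\partial_\theta, \qquad \mu=-1,
\end{equation}
where $v^2=1+x^2$, $B=v^{-m}Q$, and $\theta$ has period $4\pi/\lv B'(a)\rv$.
\end{defn}

The choice of period makes $g_\Sigma$ a smooth metric on $S^2$ with poles at $x=\pm a$.  The smooth rotationally invariant functions are the smooth functions of $x\in[-a,a]$.  Let $G_\Sigma=O(2)\times\bZ_2$ be the group generated by the rotations and by the reflections $\theta\mapsto-\theta$ and $x\mapsto-x$.  Its elements preserve $g_\Sigma$ and $v$ and send $K$ to $\pm K$, so they commute with all the operators of Section~\ref{sec:rotating}.

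\begin{prop}
\label{prop:kerr}
The Kerr sphere satisfies $\bRic=0$, and its Killing fields are the constant multiples of $K$.
\end{prop}

\begin{proof}
Consider~\eqref{eqn:ansatz} with arbitrary positive functions $B(x)$ and $v(x)$.  The tensor $\Ric_\phi^m-\kappa$ is diagonal.  Its eigenvalues $E_1$ and $E_2$ in the directions $\partial_x$ and $\partial_\theta$, and the function $\rho$, are given by
\begin{align}
\notag E_1 & = -\frac{B''}2-\frac{mB'v'}{2v}-\frac{mBv''}{v}, \qquad E_2 = -\frac{B''}2-\frac{mB'v'}{2v}-\frac{mB}{v^4}, \\
\label{eqn:rho} \rho & = -v^{-2} - v^{-m}\left(v^{m-1}Bv'\right)' + 2Bv^{-4} .
\end{align}
Consequently,
\begin{equation}
\label{eqn:reduced}
\begin{split}
E_2-E_1 & = mBv^{-1}\left(v''-v^{-3}\right), \\
2E_2+m\rho & = -v^{-m}\left((v^mB)''+mv^{m-2}\right) .
\end{split}
\end{equation}
Both expressions vanish on the Kerr sphere.  There~\eqref{eqn:rho} becomes $v^{m+2}\rho=Q-xQ'-v^m$, which vanishes by~\eqref{eqn:Q}.

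The equations $E_2=\rho=0$ show that the Gauss curvature $-B''/2$ equals $m$ at $x=0$ and $-\frac m2v^{-2}$ at the poles.  A metric on $S^2$ with nonconstant curvature has at most one Killing field up to scale.
\end{proof}

\subsection{Infinitesimal Rigidity}

For the rest of this section all tensors are $G_\Sigma$-invariant, and $P_\Sigma$, $D_\Sigma$ denote the restrictions of $P$, $D$ to such tensors.

\begin{lem}
\label{lem:D}
The operator $D_\Sigma$ is positive definite.  If $P_\Sigma\bh=\sigma\bh$ with $\sigma\leq0$, then $\mB\bh=0$, and if $\sigma<0$ then $\bh$ is transverse traceless.
\end{lem}

\begin{proof}
Each point is fixed by a reflection in $O(2)$, and this reflection reverses $K$.  Thus an invariant vector field $Y$ is pointwise orthogonal to $K$, and
\begin{equation}
\label{eqn:D}
\int\lp DY,Y\rp = \int\left(\lv\nabla Y\rv^2+m(Y\ell)^2\right) .
\end{equation}
Since $S^2$ has no nonzero parallel vector field, $D_\Sigma$ is positive definite.  The other claims follow from~\eqref{eqn:commute}.
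\end{proof}

\begin{prop}
\label{prop:rigid}
The kernel of $P_\Sigma$ is spanned by $\bg$.
\end{prop}

\begin{proof}
We have $P\bg=0$ by~\eqref{eqn:A}.  Conversely, let $P\bh_0=0$.  By Lemma~\ref{lem:D}, $\mB\bh_0=0$, and hence $A\bh_0=0$.  Let $h_0$ be the first component of $\bh_0$.  Choose a constant $c$ and an invariant function $f$ with $2\Delta f=\tr h_0-2c$, and put
\[ (h,\psi)=\bh_0-c\bg-\mL\nabla f . \]
Then $A(h,\psi)=0$ and $\tr h=0$.

By invariance, $h=b\,(B\,d\theta^2-B^{-1}dx^2)$ for a smooth function $b$ on $[-a,a]$, and $b(\pm a)=0$ because a trace-free invariant tensor vanishes at the poles.  So $(h,\psi)$ is the velocity of a variation of the form~\eqref{eqn:ansatz}, for which $\dot B=bB$ vanishes to second order at $\pm a$.  Let $w=\psi v^2$ be the derivative of $v^2$.  Linearizing the first line of~\eqref{eqn:reduced} gives
\[ (1+x^2)w''-2xw'+2w=0 , \]
so $w=c_1(1-x^2)+c_2x$.  By~\eqref{eqn:rho}, $v^2\rho$ is the sum of $-1-\frac12B'(v^2)'$ and a multiple of $B$.  Linearizing this at the poles gives $w'(\pm a)=0$, and therefore $w=0$.  The second line of~\eqref{eqn:reduced} now gives $(v^m\dot B)''=0$, and so $\dot B=0$.

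Thus $\bh_0=c\bg+\mL\nabla f$.  Applying $\mB$ gives $D\nabla f=0$, and hence $\nabla f=0$.
\end{proof}

\subsection{A Negative Mode}

The conformal covariance of $S$ tells us where to look for an unstable direction.  We rescale $v$ by a constant, and then restore the condition $S=0$ to first order by a conformal change.

\begin{prop}
\label{prop:negative}
The lowest eigenvalue of $P_\Sigma$ is negative and simple.
\end{prop}

\begin{proof}
By~\eqref{eqn:Sdot}, the velocity $(0,1)$ gives $\dot S=-m\Delta_\phi\ell$.  By Proposition~\ref{prop:basic}(2), the conformal velocity $f\bg$ gives $\dot S=-(m+1)\Delta_\phi f$.  Hence
\[ \bh=(0,1)+f\bg, \qquad f=-\frac{m}{m+1}\,\ell, \]
satisfies $\tr A\bh=0$.  Since $\mB A=0$, also $\Div A\bh=0$.  Use Lemma~\ref{lem:D} to solve $DY=\mB\bh$, and put $\bh'=\bh+\mL Y$.  Then $\mB\bh'=0$ and $P\bh'=2A\bh$.  As $A\bh$ is orthogonal to $\mL Y$ and to $f\bg$,
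\[ (P\bh',\bh')_{L^2}=2\big(A\bh,(0,1)\big)_{L^2}=2m\int\dot\rho , \]
where $\dot\rho$ is the second component of $A\bh$.  By~\eqref{eqn:rhodot} and the equation $\rho=0$, up to weighted divergences $\dot\rho$ equals
\[ -(1+f)\Delta_\phi\ell-\frac2m\tr\kappa-\frac{m+2}2\lp\nabla f,\nabla\ell\rp . \]
Now $\tr\kappa=mBv^{-4}$ and $\lv\nabla\ell\rv^2=x^2Bv^{-4}$.  Integrating by parts, we obtain
\begin{equation}
\label{eqn:test}
\begin{split}
(P\bh',\bh')_{L^2} & = \int\left(\frac{m^3}{m+1}\lv\nabla\ell\rv^2-4\tr\kappa\right) \\
& = -4m\int_\Sigma\left(1-\frac{m^2x^2}{4(m+1)}\right)\frac{Q}{(1+x^2)^2}\,dx\,d\theta .
\end{split}
\end{equation}
If $m\geq2$, then $Q\leq1-\frac m2x^2$, so $a^2\leq2/m$ and the last integrand is positive on $(-a,a)$.  If $m\leq2$, then $m^2<4(m+1)$, and
\[ \int_{-a}^a\frac{1-x^2}{(1+x^2)^2}\,Q\,dx = -\int_{-a}^a\frac{xQ'}{1+x^2}\,dx>0 . \]
In either case~\eqref{eqn:test} is negative, and hence so is the lowest eigenvalue.

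Let $(h,\psi)\neq0$ belong to the lowest eigenspace.  It is transverse traceless by Lemma~\ref{lem:D}.  To prove simplicity, it suffices to show that $\psi$ does not vanish at the pole $x=a$.  Suppose that it does.  At the pole $h$ is a multiple of $g_\Sigma$ with trace $-m\psi$, so $h$ vanishes there as well.  By strong unique continuation for operators of Laplace type~\cite{Aronszajn}, the Taylor expansion of $(h,\psi)$ in normal coordinates $\zeta\in\mathbb C$ has a nonzero leading term $(h_d,\psi_d)$, homogeneous of some degree $d\geq1$.  This term is rotationally invariant, and its components are Euclidean harmonic polynomials.  Hence $\psi_d=0$.  It follows that $h_d$ is trace-free and divergence-free for the Euclidean metric, so $h_d=\operatorname{Re}(c\,\zeta^d\,d\zeta^2)$ for some $c\in\mathbb C$.  Rotational invariance forces $c=0$, a contradiction.
\end{proof}

We denote the lowest eigenvalue by $-k^2$, with $k>0$.  We fix a corresponding eigenvector $\omega=(\eta,\xi)$, normalized so that $\lp\omega,\omega\rp$ has mean one with respect to $v^m\dvol$.  Since $\tr\eta=-m\xi$, the tensor $\eta$ is not identically zero.

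\section{Quasi-Einstein Rings}
\label{sec:rings}

Fix $n\geq3$ and put $j=n-2$.  Let $T^j=\bR^j/\frac{2\pi}{k}\bZ^j$, with coordinates $z_1,\dots,z_j$, and set
\[ M=\Sigma\times T^j, \qquad g_0=g_\Sigma\oplus\lv dz\rv^2, \qquad v_0^2=1+x^2, \qquad \chi=\sum_{i=1}^j\cos kz_i . \]
With $K=m\,\partial_\theta$ and $\mu=-1$, this flat product is a rotating SMMS with $\bRic=0$.  We can now state our main result.

\begin{thm}
\label{thm:main}
Let $m\in(0,\infty)$ and $n\geq3$.  There are $\varepsilon_0>0$ and, for $0<\varepsilon<\varepsilon_0$, smooth $K$-invariant metrics $g_\varepsilon$ and positive functions $v_\varepsilon$ on $S^2\times T^{n-2}$ with the following properties.
\begin{enumerate}
\item The metric $g_\varepsilon$ and the vector field $X_\varepsilon=v_\varepsilon^{-2}K-m\nabla\log v_\varepsilon$ solve~\eqref{eqn:qe} with a constant $\lambda_\varepsilon$, and $dX_\varepsilon^\flat\neq0$.  In $C^2$,
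\[ g_\varepsilon=g_0+\varepsilon\chi\eta+O(\varepsilon^2), \qquad v_\varepsilon^2=(1+\varepsilon\chi\xi)v_0^2+O(\varepsilon^2) . \]
\item $\lambda_\varepsilon=-\frac18k^2\varepsilon^2+O(\varepsilon^4)$, and in particular $\lambda_\varepsilon<0$.
\item Every Killing field of the lift of $g_\varepsilon$ to $S^2\times\bR^{n-2}$ is a constant multiple of $K$.
\end{enumerate}
\end{thm}

We first determine the kernel of $P$ on the flat product, and then prove the three assertions in order.

\subsection{The Flat Product}
\label{sec:product}

Let $G$ be the product of $G_\Sigma$ with the group of signed permutations of $z_1,\dots,z_j$.  Define the $G$-invariant pairs
\[ \gamma_1=(g_\Sigma,1), \qquad \gamma_2=\left(\lv dz\rv^2,0\right), \qquad \gamma_3=\chi\,\omega . \]
All three lie in the kernel of $\mB$.

\begin{lem}
\label{lem:kernel}
On the flat product, $D$ is injective on $G$-invariant vector fields, and the kernel of $P$ on $G$-invariant pairs is spanned by $\gamma_1,\gamma_2,\gamma_3$.
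\end{lem}

\begin{proof}
Formula~\eqref{eqn:D} holds on $M$ for the same reason as on $\Sigma$.  The parallel vector fields are the constant fields on $T^j$, and none of these is $G$-invariant except zero.  This proves the first claim.

A $G$-invariant pair on $M$ is the sum of a $z$-dependent invariant pair on $\Sigma$, a mixed part $\sum(\alpha_i\otimes dz_i+dz_i\otimes\alpha_i)$ with $z$-dependent invariant one-forms $\alpha_i$ on $\Sigma$, and a part $\sum b_{il}\,dz_i\otimes dz_l$.  The curvature tensor and $U$, $V$, $q$, $\ell$ are pulled back from $\Sigma$.  Hence $P$ preserves this decomposition.  It acts by $P_\Sigma-\Delta_z$ on the first part, by $D_\Sigma-\Delta_z$ on each $\alpha_i$, and by the scalar operator $-\Delta_\phi$ of $M$ on each $b_{il}$.

For an element of the kernel, then, $\alpha_i=0$ by Lemma~\ref{lem:D}, and the $b_{il}$ are constant.  By $G$-invariance the third part is a multiple of $\gamma_2$.  The Fourier coefficient of the first part at the frequency $p\in k\bZ^j$ lies in the kernel of $P_\Sigma+\lv p\rv^2$.  It vanishes if $\lv p\rv>k$.  By Propositions~\ref{prop:rigid} and~\ref{prop:negative}, it is a multiple of $(g_\Sigma,1)$ if $p=0$ and of $\omega$ if $\lv p\rv=k$.  By $G$-invariance, the first part is a combination of $\gamma_1$ and $\gamma_3$.
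\end{proof}

Fix $\alpha\in(0,1)$ and let $\mX^r$ be the space of $G$-invariant pairs of class $C^{r,\alpha}$.  We identify a small $\bh=(h,\psi)\in\mX^2$ with the rotating SMMS for which
\begin{equation}
\label{eqn:chart}
g=g_0+h, \qquad v^2=(1+\psi)v_0^2 .
\end{equation}
In this chart $s\gamma_1+t\gamma_2$ is the flat product of a rescaled Kerr sphere and a rescaled torus, so it has $\bRic=0$ when $\mu=-1$.  At that point, the velocity corresponding to the coordinate direction $\gamma_3$ is transverse traceless.  By scaling, it is an eigenvector of $P$, and hence of $2A$, with eigenvalue
\begin{equation}
\label{eqn:sigma}
\sigma(s,t)=\frac{k^2}{1+t}-\frac{k^2}{1+s} .
\end{equation}

\subsection{Bifurcation}
\label{sec:bifurcation}

We use the Bianchi gauge (cf.~\cite{Biquard}) and a variant of the argument of Crandall and Rabinowitz~\cite{CR}.  The size of the torus is the bifurcation parameter, and the constants $\lambda$ and $\mu$ absorb the obstructions $\gamma_2$ and $\gamma_1$.

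\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $(\bh,\lambda,\nu)$ near the origin of $\mX^2\times\bR^2$, define
\[ \Phi(\bh,\lambda,\nu)=2\left(\bRic-\lambda\bg\right)-\mL Y_{\bh}\in\mX^0 . \]
Here $\bRic$, $\bg$ and $\mL$ belong to the rotating SMMS~\eqref{eqn:chart} with $\mu=-1+\nu$, while the vector field $Y_{\bh}=\mB\bh$ is computed on the flat product.  The map $\Phi$ is smooth.  By~\eqref{eqn:A}, its derivative in $\bh$ at the origin is the self-adjoint elliptic operator $P$.

Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of $\gamma_1,\gamma_2,\gamma_3$; here and below, inner products are those of the flat product.  By Lemma~\ref{lem:kernel} and the implicit function theorem, the equation
\[ \Pi\Phi(t\gamma_2+\varepsilon\gamma_3+\bw,\lambda,\nu)=0 \]
has a unique small solution $\bw=\bw(\varepsilon,\lambda,\nu,t)\in\Pi\mX^2$, depending smoothly on its arguments.  It remains to solve the three equations
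\[ F_i(\varepsilon,\lambda,\nu,t):=\big(\Phi(t\gamma_2+\varepsilon\gamma_3+\bw,\lambda,\nu),\ \gamma_i\big)_{L^2}=0 . \]

The translation $z\mapsto z+\frac\pi k(1,\dots,1)$ of $T^j$ commutes with $G$ and with $\Phi$.  It fixes $\gamma_1$ and $\gamma_2$ and reverses $\gamma_3$.  By uniqueness of $\bw$, the functions $F_1$ and $F_2$ are even in $\varepsilon$, and $F_3=\varepsilon\tilde F_3$ with $\tilde F_3$ smooth and even in $\varepsilon$.

Since $\Phi(t\gamma_2,0,0)=0$, both $\bw$ and the $F_i$ vanish at $(0,0,0,t)$.  Since $Y_{\gamma_2}=Y_{\gamma_3}=0$, the derivative of $\Phi$ at $(t\gamma_2,0,0)$ sends $\gamma_3$ to $\sigma(0,t)\gamma_3$.  This is annihilated by $\Pi$, so $\partial_\varepsilon\bw(0,0,0,t)=0$ and
\[ \tilde F_3(0,0,0,t)=\sigma(0,t)\,\lVert\gamma_3\rVert_{L^2}^2 . \]
Moreover, the image of $P$ is orthogonal to each $\gamma_i$, so at the origin
\[ \partial_\lambda F_i=-2(\bg,\gamma_i)_{L^2}, \qquad \partial_\nu F_i=2\big((0,v_0^{-2}),\gamma_i\big)_{L^2} . \]
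Put $\mU=\int_Mv^{m-2}\dvol_g$.  We conclude that at the origin
\[ \frac{\partial(F_2,F_1,\tilde F_3)}{\partial(\lambda,\nu,t)} =
\begin{pmatrix} -2j\mV & 0 & 0 \\ * & 2m\,\mU & 0 \\ * & * & -k^2\lVert\gamma_3\rVert_{L^2}^2 \end{pmatrix} . \]
This matrix is invertible.  Hence there are smooth even functions $\lambda_\varepsilon$, $\nu_\varepsilon$, $t_\varepsilon$ of $\varepsilon$, vanishing at $\varepsilon=0$, which solve $F_1=F_2=\tilde F_3=0$.  They are $O(\varepsilon^2)$, and therefore so is $\bw$.  We obtain
\[ \bh_\varepsilon=\varepsilon\gamma_3+O(\varepsilon^2)\in\mX^2, \qquad \Phi(\bh_\varepsilon,\lambda_\varepsilon,\nu_\varepsilon)=0 . \]
For small $\varepsilon$ this system is elliptic at $\bh_\varepsilon$, so $\bh_\varepsilon$ is smooth.  Let $(g_\varepsilon,v_\varepsilon)$ be given by~\eqref{eqn:chart}.

To remove the gauge term, apply the operator $\mB$ of $(g_\varepsilon,v_\varepsilon)$ to $\Phi=0$.  By Proposition~\ref{prop:basic}(3), $\mB\mL Y_{\bh_\varepsilon}=0$.  As a map from $G$-invariant $C^{2,\alpha}$ vector fields to $C^{0,\alpha}$ one-forms, $\mB\mL$ depends continuously on $\bh\in\mX^2$.  At $\bh=0$ it is $-D$, which is elliptic and injective, and hence bounded below.  Thus $Y_{\bh_\varepsilon}=0$ for small $\varepsilon$, and $\bRic=\lambda_\varepsilon\bg$.  Proposition~\ref{prop:basic}(1) now gives~\eqref{eqn:qe}.

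Finally, a nontrivial orbit of $K$ is a contractible loop along which $X_\varepsilon^\flat(K)=v_\varepsilon^{-2}\lv K\rv^2>0$.  Hence $X_\varepsilon^\flat$ is not closed.
\end{proof}

\subsection{The Quasi-Einstein Constant}
\label{sec:constant}

The energy determines $\lambda_\varepsilon$ to leading order without any knowledge of $\bw$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Regard $\mW=\mW_{-1}$, $\mU$ and $\mV$ as functions in the chart~\eqref{eqn:chart}, and note that $\mW_{-1+\nu}=\mW+m\nu\,\mU$.  Proposition~\ref{prop:first_variation} gives
\begin{equation}
\label{eqn:critical}
d\mW+m\nu_\varepsilon\,d\,\mU=(m+j)\lambda_\varepsilon\,d\mV \qquad\text{at }\bh_\varepsilon .
\end{equation}
Every point $s\gamma_1+t\gamma_2$ is critical for $\mW$, so $d^2\mW(\gamma_i,\cdot)=0$ at the origin for $i=1,2$.  By~\eqref{eqn:Wdot} and~\eqref{eqn:sigma}, at $s\gamma_1+t\gamma_2$ we have
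\[ d^2\mW(\gamma_3,\gamma_3)=-\tfrac12\sigma(s,t)\left(\lVert\gamma_3\rVert_{L^2}^2+O(\lv s\rv+\lv t\rv)\right) . \]
Our normalization of $\omega$ gives $\lVert\gamma_3\rVert_{L^2}^2=\frac j2\mV$.  Thus, at the origin,
\[ d^3\mW(\gamma_2,\gamma_3,\gamma_3)=-d^3\mW(\gamma_1,\gamma_3,\gamma_3)=\tfrac14jk^2\mV . \]
At $s\gamma_1+t\gamma_2$, the functions $\mU$ and $\mV$ are constant multiples of $(1+s)^{m/2}(1+t)^{j/2}$ and $(1+s)^{(m+2)/2}(1+t)^{j/2}$.  Evaluating~\eqref{eqn:critical} on $\gamma_1$ and $\gamma_2$ and expanding in $\varepsilon$, we find that up to $O(\varepsilon^3)$,
\begin{align*}
-\tfrac18jk^2\varepsilon^2\mV+\tfrac m2\,m\nu_\varepsilon\,\mU & = \tfrac{m+2}2(m+j)\lambda_\varepsilon\mV, \\
\tfrac18jk^2\varepsilon^2\mV+\tfrac j2\,m\nu_\varepsilon\,\mU & = \tfrac j2(m+j)\lambda_\varepsilon\mV .
\end{align*}
Eliminating $\nu_\varepsilon$ gives $\lambda_\varepsilon=-\frac18k^2\varepsilon^2+O(\varepsilon^3)$.  The error is $O(\varepsilon^4)$ because $\lambda_\varepsilon$ is even.
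\end{proof}

\begin{remark}
The sign agrees with the splitting theorem of Section~\ref{sec:kww}.  Note also that the dependence on $z$ cannot be avoided within our symmetry class.  A $G$-invariant solution which is independent of $z$ is a warped product with fiber metric $w^2\lv dz\rv^2$.  The equation $\bRic=\lambda\bg$ in the fiber directions reads $-\Delta_\phi\log w=\lambda$, and integration gives $\lambda=0$.
\end{remark}

\subsection{Killing Fields}
\label{sec:killing}

It remains to check that the Euclidean symmetries are lost, and not merely hidden by our choice of coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\Omega$ be the product of $\Sigma$ with a ball in $\bR^j$.  We write a vector field on $\Omega$ as $Z=Z^\Sigma+\sum Z_i\partial_{z_i}$.  If $L_Zg_0$ has only components along $\Sigma$, then
\begin{equation}
\label{eqn:killing}
\partial_{z_i}Z_l+\partial_{z_l}Z_i=0, \qquad \partial_{z_i}Z^\Sigma=-\nabla^\Sigma Z_i .
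\end{equation}
The first equation implies that the second $z$-derivatives of each $Z_i$ vanish.  The second then implies that the third $z$-derivatives of $Z^\Sigma$, and hence of $L_Zg_0$, vanish.  This is also valid for distributions.

If $Z$ is Killing for $g_0$, then $\partial_{z_i}Z^\Sigma$ is both Killing and a gradient on $\Sigma$, so it vanishes.  By~\eqref{eqn:killing} and Proposition~\ref{prop:kerr}, $Z=cK+E$, where $c\in\bR$ and $E$ is a Killing field of $\bR^j$.

Suppose that (3) fails along a sequence $\varepsilon\to0$.  Since a Killing field is determined by its restriction to $\Omega$, there are Killing fields $Y_\varepsilon$ of $g_\varepsilon$ on $\Omega$ which are $L^2$-orthogonal to $K$ and have unit $H^1$ norm, both with respect to $g_0$.  Write $Y_\varepsilon=Y_\varepsilon^0+\varepsilon Z_\varepsilon$, where $Y_\varepsilon^0$ is the $L^2$-projection onto the Killing fields of $g_0$.  By (1),
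\[ L_{Z_\varepsilon}g_0=-L_{Y_\varepsilon}(\chi\eta)+O(\varepsilon) \qquad\text{in }L^2(\Omega) . \]
Korn's inequality says that $\lVert Z\rVert_{H^1}\leq C\lVert L_Zg_0\rVert_{L^2}$ when $Z$ is orthogonal to the Killing fields.  Thus $Z_\varepsilon$ is bounded in $H^1$.  Along a subsequence, $Z_\varepsilon$ converges weakly to some $Z$, and $Y_\varepsilon$ converges in $H^1$ to a Killing field $cK+E$ of $g_0$.  This limit is nonzero and orthogonal to $K$, so $E\neq0$.  In the limit,
\[ L_Zg_0=-(E\chi)\,\eta . \]
Since $\eta\neq0$, the first paragraph shows that $E\chi=-k\sum E_i\sin kz_i$ is a polynomial.  The components $E_i$ are affine functions, so this forces $E=0$, a contradiction.
\end{proof}

\subsection{Extremal Horizons}
\label{sec:horizons}

We close by returning to the questions raised in the introduction.

\begin{cor}
\label{cor:rings}
For every $\lambda<0$ there is a one-parameter family of five-dimensional near-horizon geometries with $\Ric_{\overline g}=\lambda\overline g$ whose horizon cross-sections are smooth, pairwise non-isometric, and diffeomorphic to $S^2\times S^1$.  Each is rotating, in the sense that $dX^\flat\neq0$, and the universal cover of its cross-section has a one-dimensional space of Killing fields.  The same holds with $\bR P^3\#\bR P^3$ in place of $S^2\times S^1$.
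\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m=2$ and $n=3$.  Replacing $(g,X)$ by $(cg,c^{-1}X)$ divides the constant in~\eqref{eqn:qe} by $c$, so we may rescale $\lambda_\varepsilon$ to $\lambda$ and then use~\eqref{eqn:nhg}.  The scale-invariant quantity $\lambda_\varepsilon\Vol(g_\varepsilon)^{2/3}$ is smooth in $\varepsilon$, and by Theorem~\ref{thm:main}(2) it is strictly decreasing for small $\varepsilon>0$.  The rescaled cross-sections therefore have distinct volumes.

The product of the antipodal map of $\Sigma$ with $z\mapsto-z$ is a free involution which belongs to $G$ and preserves $K$.  The solutions descend to its quotient, which is $\bR P^3\#\bR P^3$.
\end{proof}

\begin{remark}
Further ring horizons are obtained by dividing $S^2\times\bR$ by a screw motion $(\theta,z)\mapsto(\theta+\theta_0,z+2\pi p/k)$ with $p$ a positive integer.  Our argument does not decide whether there are ring horizons with $\lambda<0$ and two commuting Killing fields, nor whether there are three-dimensional horizons with $\lambda=0$ whose universal cover has only one.
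\end{remark}

\end{document}
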